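\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{other}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{The Orevkov invariant and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the minimum principle, of the theorem of
Neumann and Norbury that the Orevkov invariant of a plane curve is
unchanged by deformations which preserve local components.
\end{abstract}

\maketitle

\section{Introduction.}

The fundamental group of the complement of a plane curve can jump under
a small deformation.  For the curves $y^2=x^3+tx^2$ it is the trefoil
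group when $t=0$ and $\bbZ$ otherwise.  Neumann and Norbury \cite{NN}
showed that jumps of this kind disappear in a quotient of the group
first considered by Orevkov \cite{OreCom}.

\begin{defn}
Let $\Si$ be a reduced curve in a connected complex surface $S$.  The
local group at $p\in\Si$ is $\pi_1(B-\Si)$ for a small ball $B$ about
$p$.  The \emph{Orevkov invariant} $\Or(S,\Si)$ is the largest quotient
of $\pi_1(S-\Si)$ in which the local group at every singular point has
abelian image.  When $S$ is $\bbC^2$ or $\bbP^2$ we write $\Or(\Si)$.
\end{defn}

\begin{defn}
A deformation $\Si_t$ of $\Si_0$, with $t$ near $0$, is \emph{local
component preserving} (LCP) if:

{\rm (a)} in a small ball about each singular point of $\Si_0$, the
curve $\Si_t$ has a reduced holomorphic equation depending continuously
on $t$, and its number of irreducible components in that ball is
constant;

{\rm (b)} outside smaller balls, the deformation is a smooth proper
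isotopy.
\end{defn}

As in \cite{NN}, ``proper'' means that nothing changes at infinity, so
that the topology of the pair $(S,\Si_t)$ outside the balls is
constant.  There $\Si_t$ need not be complex analytic.  In this paper
we give a new proof of the main theorem of \cite{NN}.

\begin{thm}\label{th:inv}
If $\Si_t$ is an LCP deformation of an affine or projective plane
curve, then $\Or(\Si_t)\cong\Or(\Si_0)$ for all $t$ near $0$.  Hence
the Orevkov invariant is constant along any connected family that is an
LCP deformation of each of its members.
\end{thm}

The difficulty is local: one must show that a small perturbation of a
singularity has abelian Orevkov invariant.  Suppose it does not.
Project the curve to the $x$-axis, and let $\rho(x)$ measure the
smallest disc in the line over $x$ that contains two loops which do not
commute in the invariant.  We will see that $\log\rho$ is
superharmonic.  But $\rho$ is smaller near the centre, where the sheets
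of the curve are close together, than on the boundary, where they are
far apart.  This contradicts the minimum principle.  The complete proof
is Section~\ref{sec:inv}, which is independent of the other sections.

Neumann and Norbury apply Theorem~\ref{th:inv} to \emph{polynomially
parametrised} curves, whose components are images of polynomial maps
$\bbC\to\bbC^2$.  Their application also has a shorter proof.  Blow up
$\bbP^2$ at infinity to get a surface $X=\bbC^2\sqcup Z$ on which
$\bar\Si$ meets $Z$ transversally, and let $K_X$ be its canonical
class.  The closure of a component $\Gamma$ of $\Si$ meets a single
component $E$ of $Z$, its \emph{horizontal curve}.  Put
$d=-K_X\cdot\bar\Gamma-1$, and let $m$ be the least order of pole along
$E$ of a non-constant linear function on $\bbC^2$.

\begin{thm}\label{th:suff}
Let $\Si$ be polynomially parametrised.  Suppose that each component
has either $d\geq3$, or $d=2$ and $m\leq3$.  Then $\Or(\Si)$ is
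abelian.
\end{thm}

This covers the range $d\geq m-1>1$ treated in \cite{NN}, where the
pole order is written $p_1q_2\cdots q_n$.  Like theirs, our proof of
Theorem~\ref{th:suff} ends with a theorem of Nori.  It bypasses their
results on semi-groups and on connectedness of moduli spaces, which we
do not reprove.

\section{Nodal curves.}\label{sec:nodal}

The local group at a node is abelian, so the Orevkov invariant of a
nodal curve is the whole fundamental group of its complement.  For a
nodal curve in $\bbP^2$ this group is abelian, as conjectured by
Zariski and proved by Fulton \cite{Ful} and Deligne \cite{Del}.  Nori
\cite[Proposition 3.27]{Nor} extended the result to other surfaces.  We
use his theorem only in Section~\ref{sec:poly}.

\begin{other}[Nori]\label{th:nori}
Let $A$ and $Z$ be curves meeting transversally in a smooth projective
surface $X$.  Suppose that $A$ is nodal and that the self-intersection
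number of each irreducible component of $A$ exceeds twice the number of
nodes of that component.  Then $\pi_1(X-(A\cup Z))\to\pi_1(X-Z)$ has
abelian kernel.
\end{other}

Orevkov \cite{OreFun,OreCom} found a different approach, and the proof
of Theorem~\ref{th:inv} in \cite{NN} is a reduction to his argument.
One draws in the $x$-plane the paths on which two sheets
$y_i(x),y_j(x)$ of the curve have equal real part, and puts them in
general position.  The group is presented with a set of generators for
each complementary region, and with relations at the singular values
and at the double and triple crossings of the paths.  Commutation is
then carried along the paths by induction, in the direction of
increasing $|y_i-y_j|$.

The idea that commutation spreads from close pairs of sheets to distant
pairs is thus Orevkov's, and the reduction to a polydisc by Van
Kampen's theorem is from \cite{NN}.  What is new below is the function
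$\rho$, whose behaviour recalls Hartogs' classical theorem on radii of
convergence.  It replaces the paths, the general position, the
presentation and the induction.

\section{Invariance under local deformations.}\label{sec:inv}

\subsection{Curves over a disc.}
Let $D\subset\bbC$ be a closed disc and let
\[f(x,y)=y^n+a_1(x)y^{n-1}+\dots+a_n(x)\]
have coefficients holomorphic near $D$.  Put
$C=\{f=0\}\subset D\times\bbC$.  We call the zeros of $f(x,\cdot)$ the
\emph{roots over $x$}.

\begin{prop}\label{th:disc}
Suppose there is a $\lambda>0$ such that

{\rm (i)} over each $x\in\partial D$ there are $n$ distinct roots, at
mutual distances at least $\lambda$;

{\rm (ii)} over some $x\in D$ all the roots lie in an open disc of
diameter $\lambda$.

\noindent Then $\Or=\Or(D\times\bbC,C)$ is abelian.
\end{prop}

By (i), the discriminant $\delta(x)$ of $f$ has finitely many zeros in
$D$, none of them on $\partial D$.  Let $D^*$ be their complement in
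$D$.  Over $D^*$ the roots are locally holomorphic functions
$y_1,\dots,y_n$.  We recall that
\begin{equation}\label{eq:onto}
\pi_1(\{x\}\times\bbC-C)\to\pi_1(D\times\bbC-C)
\quad\text{is onto for }x\in D^*.
\end{equation}
Indeed, any loop can be pushed off the lines over the zeros of
$\delta$.  What remains is a fibre bundle over $D^*$ with a section
$y=R$, for $R$ large, so its group is generated by the fibre and the
section.  The section extends over $D$, so its loops are trivial in
$D\times\bbC-C$.

Assume, for a contradiction, that $\Or$ is not abelian.  Call an open
disc $\Delta\subset\bbC$ \emph{bad over $x$} if
$\pi_1(\{x\}\times\Delta-C)$ has non-abelian image in $\Or$.  This does
not depend on base points, and a disc containing a bad disc is bad.
For $x\in D^*$ define
\[\rho(x)=\inf\{\diam\Delta:\Delta\text{ is bad over }x\}.\]
A bad disc contains at least two roots.  By (\ref{eq:onto}), a disc
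containing all the roots is bad, so $\rho$ is finite.

\begin{lemma}\label{th:below}
The function $\rho$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Each point of $C$ has a neighbourhood $U$ for which $\pi_1(U-C)$ has
abelian image in $\Or$.  At a smooth point the local group is cyclic,
and at a singular point this is the definition of $\Or$.  Since $C$ is
compact, there is a $c>0$ such that every subset of $D\times\bbC$ of
diameter less than $c$ which meets $C$ lies in one of these
neighbourhoods.  Hence $\rho\geq c$.
\end{proof}

\begin{lemma}\label{th:touch}
The function $\rho$ is lower semi-continuous.  For each $x_0\in D^*$
there are two roots $y_i\neq y_j$ such that
\[\rho(x)\leq|y_i(x)-y_j(x)|\quad\text{for $x$ near $x_0$, with
equality at }x_0.\]
\end{lemma}

\begin{proof}
Let $\ell\leq\rho(x_0)$ be the lower limit of $\rho$ at $x_0$, the
value at $x_0$ included.  Choose $x_k\to x_0$ and discs $\Delta_k$, bad
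over $x_k$, with $\diam\Delta_k\to\ell$.  These discs contain roots, so
after passing to a subsequence they converge to a closed disc $K$ of
diameter $\ell>0$.  Let $\Delta$ be a concentric open disc, so slightly
larger than $K$ that $\bar\Delta-K$ contains no root over $x_0$.  For
large $k$ it contains $\Delta_k$, so it is bad over $x_k$.  For $x$
near $x_0$ the punctured discs $\{x\}\times\Delta-C$ form a trivial
bundle, so $\Delta$ is also bad over $x_0$.  Letting $\Delta$ shrink to
$K$ gives $\rho(x_0)=\ell=\diam K$.  In particular $\rho$ is lower
semi-continuous.

Choose a base point $b$ in the interior of $K$, on no real line through
two roots over $x_0$.  To each root associate the loop that runs
straight from $b$ towards the root, circles it closely, and returns.
The loops of the roots in $K$ generate $\pi_1(\{x_0\}\times\Delta-C)$.
So two of them, those of $y_i$ and $y_j$ say, do not commute in $\Or$.
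As $x$ moves near $x_0$, the segments from $b$ to $y_i(x)$ and $y_j(x)$
meet no other root.  The two loops therefore move by a homotopy in the
complement of $C$, with common base point $(x,b)$, and still do not
commute.  Since discs are convex, it follows that for $x$ near $x_0$
\begin{equation}\label{eq:three}
\rho(x)\leq\diam K'\quad\text{for every closed disc $K'$ containing }
b,\ y_i(x),\ y_j(x).
\end{equation}

Let $K(x)$ be the closed disc having the segment $[y_i(x),y_j(x)]$ as a
diameter.  We claim that $K(x_0)=K$.  Otherwise $y_i(x_0)$ and
$y_j(x_0)$ are not antipodal points of $K$, so $K(x_0)$ is smaller than
$K$.  For small $s>0$ the disc $(1-s)K+sK(x_0)$ is then smaller than
$K$.  It contains both roots, because $K$ and $K(x_0)$ do, and it
contains $b$, because $b$ is interior to $K$.  This contradicts
(\ref{eq:three}) at $x_0$.

Thus $\rho(x_0)=|y_i(x_0)-y_j(x_0)|$, and $b\in K(x)$ for $x$ near
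$x_0$.  Apply (\ref{eq:three}) with $K'=K(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:disc}]
By Lemma~\ref{th:touch}, $\log\rho$ is lower semi-continuous, and at
each interior point of $D^*$ it is touched from above by a harmonic
function $\log|y_i-y_j|$.  Its value there is therefore at least its
mean over any small circle about the point; that is, $\log\rho$ is
superharmonic.  So is $\log\rho-\epsilon\log|\delta|$ for $\epsilon>0$.
By Lemma~\ref{th:below}, this function tends to $+\infty$ at the zeros
of $\delta$, so it attains its minimum over $D^*$ on $\partial D$.  By
(i) we have $\rho\geq\lambda$ on $\partial D$.  Letting $\epsilon\to0$
gives $\rho\geq\lambda$ throughout $D^*$.

On the other hand, (ii) is an open condition on $x$, so it holds at
some $x\in D^*$.  The roots over this $x$ lie in an open disc of
diameter less than $\lambda$, which is bad by (\ref{eq:onto}).  Hence
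$\rho(x)<\lambda$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:inv}.}
Let $p$ be a singular point of $\Si_0$, with $r$ branches.  Take local
coordinates centred at $p$ in which $\{x=0\}$ is not a branch.  In a
suitable small closed polydisc $B=D\times D'$, the curve $\Si_0$ is
given by a Weierstrass polynomial $f_0$ with $f_0(0,y)=y^n$, whose
roots are interior to $D'$ and are distinct for $x\neq0$.  For small
$t$ the curve $\Si_t$ still misses $D\times\partial D'$.  So
$\Si_t\cap B$ is the zero set $C_t$ of a monic polynomial $f_t$ of
degree $n$ in $y$, depending continuously on $t$.

We may use $B$ in place of the ball in the definition of LCP.  Indeed,
between the two, $\Si_0$ consists of $r$ smooth annuli transverse to
the boundaries, and for small $t$ these move only by an isotopy.

Choose $\lambda>0$ strictly smaller than the least distance between two
roots of $f_0$ over a point of $\partial D$.  For small $t$, the
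polynomial $f_t$ satisfies (i), and it satisfies (ii) at $x=0$.  Since
$B-C_t$ is a deformation retract of $D\times\bbC-C_t$,
Proposition~\ref{th:disc} shows that $\Or(B,C_t)$ is abelian.

Let $L=\pi_1(\partial B-C_t)$, the group of a link with $r$ components.
The sphere $\partial B$ contains $\{x\}\times D'$ for $x\in\partial D$,
so $L$ maps onto $\Or(B,C_t)$ by (\ref{eq:onto}).  By the LCP
condition, $f_t$ has $r$ irreducible factors.  Their winding numbers
map $\Or(B,C_t)$ onto $\bbZ^r$, since meridians of the $r$ components
go to the standard basis.  We thus have surjections
\[\bbZ^r\cong L/[L,L]\longrightarrow\Or(B,C_t)\longrightarrow\bbZ^r.\]
A surjective endomorphism of $\bbZ^r$ is injective, so
$\Or(B,C_t)=L/[L,L]$.

Now choose disjoint such polydiscs $B_p$, one for each singular point
of $\Si_0$, with link groups $L_p$.  Let $Y$ be the complement of their
interiors.  All singular points of $\Si_t$ lie inside the $B_p$.  By
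Van Kampen's theorem, $\Or(\Si_t)$ is obtained from $\pi_1(Y-\Si_t)$ by
amalgamating each $\Or(B_p,\Si_t\cap B_p)=L_p/[L_p,L_p]$ along $L_p$.
In other words,
\[\Or(\Si_t)=\pi_1(Y-\Si_t)\big/
\big\langle\!\big\langle\,\text{images of the }[L_p,L_p]\,
\big\rangle\!\big\rangle .\]
The right hand side depends only on the topology of the pair
$(Y,\Si_t\cap Y)$, which is independent of $t$.\qed

\section{Polynomially parametrised curves.}\label{sec:poly}

To prove Theorem~\ref{th:suff} we deform $\Si$ to a nodal curve.  The
infinitesimal method is the standard one of Zariski, Arbarello--Cornalba
and Harris; see \cite{DS} for an account and references.

Fix a component $\Gamma$, with normalisation $\phi\colon\bbP^1\to X$
and $\phi(\infty)\in E$.  By Mori's estimate \cite[II.1.2]{Kol}, the
space of morphisms $\bbP^1\to X$ has dimension at least
$-K_X\cdot\bar\Gamma+\dim X=d+3$ at $\phi$.  Those with
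$\psi(\infty)\in E$ therefore include an irreducible variety
$V\ni\phi$ of dimension at least $d+2$.  Discard the maps with image in
$Z$.  Every $\psi\in V$ then has $\deg\psi^*Z=1$.  So it meets $Z$ only
at $\infty$, transversally, and restricts to a birational polynomial
parametrisation $\psi(s)=(u(s),v(s))$ of an affine curve of fixed
degree.

\begin{lemma}\label{th:nodal}
Under the hypothesis of Theorem~\ref{th:suff}, almost every $\psi\in V$
parametrises a nodal curve that meets a given reduced affine curve
transversally, at smooth points of both.
\end{lemma}

\begin{proof}
Let $\psi$ be a general point of $V$.  To a tangent vector $\dot\psi$
of $V$ at $\psi$ associate the polynomial
$h(s)=\det(\psi'(s),\dot\psi(s))$.  The form $dx\wedge dy$ has a pole
of order $d+1$ along $E$, and $ds$ has a double pole at $\infty$, so
$\deg h\leq d-1$.

Every polynomial of degree at most $d-1$ occurs.  To see this, let
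$F_\psi$ be the equation of the image of $\psi$.  The fibres of
$\psi\mapsto[F_\psi]$ consist of affine reparametrisations, so at a
general point its differential has kernel of dimension at most $2$.  If
$h=0$, differentiating $F_\psi\circ\psi=0$ shows that $\dot F_\psi$
vanishes on the image, so it is a multiple of $F_\psi$ and $\dot\psi$
lies in this kernel.  The $h$ thus form a space of dimension at least
$\dim V-2\geq d$, as required.

Taking $h=1$ shows that $\psi$ is an immersion, and that the evaluation
map $V\times\bbC\to\bbC^2$ is a submersion along $\{\psi\}\times\bbC$.
By Sard's theorem, almost every $\psi$ is transverse to the smooth part
of the given curve and misses its singular points.  The finitely many
multiple points of $\psi$ can be kept off that curve as well, as we see
next.

Suppose $P=\psi(s_1)=\dots=\psi(s_k)$ with $k\geq2$ and the $s_i$
distinct.  Since $\psi$ is general, $P$ and the $s_i$ extend to
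holomorphic functions on a neighbourhood of $\psi$ in $V$.
Differentiating gives $h(s_i)=\det(\psi'(s_i),\dot P)$.  So the vectors
$(h(s_i))_i$, which form a space of dimension $\min(k,d)\geq2$, lie in
the span of $(u'(s_i))_i$ and $(v'(s_i))_i$.  With $k=2$ this shows
that the two branches are not tangent, and that $\dot P$ takes every
value in $\bbC^2$.  Hence $P$ avoids the given curve for almost every
$\psi$.

With $k=3$ it forces $d=2$, and the two spaces coincide.  Then
$m\leq3$, and we may choose linear coordinates with $\deg v\leq3$.  A
line has no triple point, so $v$ is not constant.  It takes one value
three times, so it is a cubic.  The quadratic $v'$ now agrees at
$s_1,s_2,s_3$ with some $h$ of degree at most $1$, which is impossible.
So all singular points are nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
Applying Lemma~\ref{th:nodal} to the components in turn gives nodal
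curves $\Si'$ whose parametrisations are arbitrarily close to those of
$\Si$.  Such a deformation is LCP.  Near a singular point each branch
remains the image of a disc, and these images remain distinct.
Elsewhere $\bar\Si$ is smooth and transverse to $Z$, so it moves by an
isotopy of $(X,Z)$.  By Theorem~\ref{th:inv},
\[\Or(\Si)\cong\Or(\Si')=\pi_1(\bbC^2-\Si').\]
If a component $A$ of $\bar\Si'$ has $\nu$ nodes, adjunction gives
$A\cdot A-2\nu=-K_X\cdot A-2=d-1>0$.  Since $X-Z=\bbC^2$ is simply
connected, Theorem~\ref{th:nori} shows that the group is abelian.
\end{proof}

\section{Further examples.}

Proposition~\ref{th:disc} applies to large discs as well as small ones.
This recovers the following case of Orevkov's theorem \cite{OreCom}.

\begin{cor}
Let $\Si\subset\bbC^2$ be defined by a reduced polynomial that is monic
in $y$.  If the least distance between two roots over $x$ tends to
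infinity with $x$, then $\Or(\Si)$ is abelian.
\end{cor}

\begin{proof}
Choose $\lambda$ so that (ii) holds at $x=0$.  For a large disc $D$,
condition (i) holds, and the inclusion of $D\times\bbC-\Si$ in
$\bbC^2-\Si$ is a homotopy equivalence.
\end{proof}

If a projective curve is transverse to the line at infinity, then in
general linear coordinates its roots are asymptotic to $c_ix$ with
distinct $c_i$, and the corollary applies.  The group of the affine
complement maps onto that of the projective complement, so for nodal
curves we obtain the theorem of Fulton and Deligne.

Finally, the parallel lines $y(y-\lambda)=0$ have free Orevkov
invariant of rank two, and $\rho\equiv\lambda$.  So the open disc in
Proposition~\ref{th:disc}(ii) cannot be replaced by a closed one.  Each
line has $d=1$, so Theorem~\ref{th:suff} does not extend to $d=1$.

\end{document}
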